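\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}

\begin{document}

\title{Reallocation Mechanisms, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blumrosen and Dobzinski showed that combinatorial exchanges with subadditive valuations admit a truthful, individually rational and weakly budget balanced $8H_t$-approximation to the optimal welfare, where $t$ is the size of the largest endowment. We give a short proof of this theorem. It evaluates the objective of their mechanism at a single random allocation, and it yields the ratio $4H_t+4\leq 8H_t$.

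We also simplify their second main construction, a prior-free $48$-approximation for Arrow-Debreu markets. Letting one random agent set the price reduces the ratio to $7$, and gives a bounded ratio whenever no agent owns the entire good.
\end{abstract}

\section{Introduction}

Resources are often held by agents who are not the ones that value them most. A market designer who wishes to correct this faces three constraints. Values are private, so the mechanism should be \emph{truthful}. Owners may walk away with what they have, so it should be \emph{individually rational}. No subsidy is available, so it should be \emph{budget balanced}. By the theorem of Myerson and Satterthwaite \cite{MS83}, these constraints rule out full efficiency already with one seller and one buyer.

Blumrosen and Dobzinski \cite{BD14} showed that approximate efficiency is attainable even when preferences are multi-parameter and every agent may both buy and sell. We give simpler proofs of their two theorems of this kind. Both proofs start from the same observation. The buyers take part in a VCG auction that maximizes their gain in value minus a penalty, and the penalty covers the losses of the sellers. The final welfare is therefore at least the initial welfare plus the objective of the auction at \emph{any} feasible point, and it remains to exhibit one good point.

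\subsubsection*{Combinatorial Exchanges}

Our main subject is the following theorem, which is proved in \cite{BD14} with the ratio $8H_t$. Each agent initially owns at most $t$ indivisible items, and $H_t=1+\frac12+\dots+\frac1t$.

\vspace{0.1in}\noindent\textbf{Theorem:} For independently drawn subadditive valuations, there is a truthful, individually rational and weakly budget balanced randomized mechanism with approximation ratio $4H_t+4\leq 8H_t$. It needs to know only the median of each agent's value for her own endowment.

\vspace{0.1in}\noindent The mechanism is that of \cite{BD14}, and so are the short arguments for its truthfulness and budget balance. It splits the agents at random into buyers and sellers, offers each seller her median, and auctions the items of those who accept.

What we replace is the welfare analysis, which is the bulk of the proof. The difficulty is that the optimal allocation is correlated with the set of sellers who accept. The original analysis therefore passes through an intermediate optimum, in which the sellers' items are given to the buyers. It applies a sampling lemma once to the sellers' answers and once more to the partition. It then offsets the penalty against the value of the sellers who decline, distinguishing two cases according to which of the penalty and the benchmark is larger.

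We instead generate the roles and the answers together, from one random coloring of the agents that is independent of the benchmark allocation. There are four colors, and agents of the first color are sellers who accept. We give each buyer the first-color part of her benchmark bundle, and one application of subadditivity finishes the proof. There is no intermediate optimum and no case distinction, and the declining sellers are never examined. For the same reason, atoms at the median need no special treatment.

The tools are standard. Independent copies of valuations are familiar from posted-price analyses (e.g., \cite{FGL15}), and averaging a subadditive function over color classes is a folklore argument (see Feige \cite{Fei09}). The closest later work is by D\"utting et al.~\cite{DFLLR21}, who also write the welfare as initial value plus gains. They obtain a $2$-approximation from one sample per seller, in markets where the roles are fixed and the sellers are additive. Colini-Baldeschi et al.~\cite{CGKLRT17} use the theorem above as a black box.\footnote{They quote it with the leading constant $4$ in place of $8$. We follow the statement in the April 2014 version of \cite{BD14}.} In their own mechanism for unit-supply sellers they thin each offer so that it is accepted with probability exactly $\frac12$; our first color does this within the analysis. We know of no later proof of the theorem in its full generality.

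\subsubsection*{Prior-Free Mechanisms: Arrow-Debreu Markets}

In the second setting, agent $i$ owns a share $r_i$ of one divisible good and has a concave valuation, and no distributions are given. The ratio in \cite{BD14} is $48$, provided that every $r_i\leq\frac13$. That mechanism forms three groups with large total endowments, uses one of them to find a price, and makes the other two sellers and buyers. A further case analysis, with a modified mechanism, deals with the formation of the groups. We show that no groups are needed.

\vspace{0.1in}\noindent\textbf{Theorem:} If no agent owns the entire good, there is a truthful, prior-free, individually rational and weakly budget balanced randomized mechanism with approximation ratio $1+4/(1-\sum_i r_i^2)$. The ratio is at most $7$ when every $r_i\leq\frac13$.

\vspace{0.1in}\noindent One agent is sampled in proportion to her share, and the price is twice her value per unit of her endowment. Everyone else buys or sells, as she prefers at that price. Taking a price from one sampled bidder is an idea of Dhangwatnotai, Roughgarden and Yan \cite{DRY15}. Trade at the chosen price is rationed as in \cite{BD14}; similar rules appear in the MUDA mechanism \cite{SHA18}, which has fixed roles and targets large markets.

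\subsubsection*{Conclusions and Future Directions}

In our analysis of combinatorial exchanges the factor $H_t$ multiplies only the initial welfare. It would be interesting to know whether another way of sharing the sellers' prices gives a sublogarithmic ratio. We do not revisit the results of \cite{BD14} on partnership dissolving or its $\frac{55}{28}$-approximation for bilateral trade; see \cite{BD21} for better Bayesian bounds in both settings.

\subsubsection*{Organization}

Section \ref{sec:framework} presents the model and the auction used throughout. Section \ref{sec:bilateral} illustrates the approach on bilateral trade. The two theorems are proved, independently of each other, in Sections \ref{sec:comb} and \ref{sec:ad}.

\section{The Framework}\label{sec:framework}

The resources are initially divided among $n$ agents. Agent $i$ has a publicly known endowment $E_i$ and a private valuation $v_i$. As in \cite{BD14}, valuations are non-decreasing and vanish on the empty bundle, utility is value minus payment, and resources may be discarded. We require the following for every outcome of the mechanism's coins:
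\begin{itemize}
\item \textbf{Truthfulness.} Reporting $v_i$ maximizes the utility of agent $i$, whatever the others report.
\item \textbf{Individual Rationality.} A truthful agent has utility at least $v_i(E_i)$.
\item \textbf{Weak Budget Balance.} The mechanism collects at least as much as it pays.
\end{itemize}
Let $\OPT$ be the expectation of the maximum welfare, let $\ALG$ be the expected welfare of the mechanism, and let $W=\Ex[\sum_i v_i(E_i)]$ be the expected initial welfare. In the prior-free setting the valuations are fixed and only the coins are random. A mechanism is an $\alpha$-approximation if $\OPT\leq\alpha\cdot\ALG$. The last two requirements imply $\ALG\geq W$, so we may assume that $W$ is finite.

A \emph{median} of a random variable $X\geq0$ is any $m$ with $\Pr[X\leq m]\geq\frac12$ and $\Pr[X\geq m]\geq\frac12$. Note that $m\leq2\,\Ex[X]$. We write $y^+=\max\{y,0\}$.

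\subsection{Detour: VCG with a Penalty}

Let $B$ be a set of buyers. For a vector of purchases $A=(A_i)_{i\in B}$, let $A^{-i}$ be the vector in which the purchase of $i$ is canceled. We are given a family of feasible vectors that contains the empty vector and is closed under cancellations, and a penalty $c$ that vanishes on the empty vector. Let $g_i(A_i)$ be the increase in the value of $i$ when $A_i$ is added to her endowment, and define
\[
\Phi(A)=\sum_{i\in B}g_i(A_i)-c(A),\qquad G=\max_A\Phi(A)\geq0,\qquad G_{-i}=\max_A\Phi(A^{-i}).
\]
The \emph{penalized auction} selects a maximizer $A$ of $\Phi$ and charges buyer $i$ the amount $g_i(A_i)-G+G_{-i}$. The next lemma is the usual VCG argument, with the payment bound used in \cite{BD14} and stated for general penalties by Dobzinski and Ovadia \cite{DO17}.

\begin{lemma}\label{lem:vcg}
With any tie-breaking rule, the penalized auction is truthful and individually rational for the buyers, and buyer $i$ pays at least $c(A)-c(A^{-i})$.
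\end{lemma}
\begin{proof}
If the report of $i$ leads to the vector $A$, her utility is $v_i(E_i)+\Phi(A)-G_{-i}$, where $\Phi$ is computed with her true valuation and the reports of the others. She cannot affect $G_{-i}$, and a truthful report maximizes $\Phi(A)$, making it at least $G_{-i}$. The payment bound is a rearrangement of $G_{-i}\geq\Phi(A^{-i})=G-g_i(A_i)+c(A)-c(A^{-i})$.
\end{proof}

In each mechanism below, every seller is paid at least the value she gives up, and these payments add up to at most $c(A)$. The buyers gain $G+c(A)$ in value, so
\begin{equation}\label{eq:basic}
\ALG\geq W+\Ex[G].
\end{equation}

\section{Bilateral Trade}\label{sec:bilateral}

As a warm-up, consider one item, a seller with value $s$, and a buyer with an independent value $b$. The Median Mechanism of \cite{BD14} trades at a median $m$ of $s$ whenever $s\leq m\leq b$. This is the penalized auction with penalty $m$, held only if the seller accepts, so $G=(b-m)^+\mathbf{1}[s\leq m]$. The calculation below is in the style of Samuel-Cahn's prophet inequality \cite{Sam84}.

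\begin{proposition}[\cite{BD14}]
The Median Mechanism is a $2$-approximation.
\end{proposition}
\begin{proof}
We always have $\max\{s,b\}\leq s+m\mathbf{1}[s<m]+(b-m)^+$. Taking expectations and using (\ref{eq:basic}) gives $\OPT\leq W+\frac m2+2\Ex[G]\leq2W+2\Ex[G]\leq2\ALG$.
\end{proof}

\section{Combinatorial Exchanges}\label{sec:comb}

The endowments $E_1,\ldots,E_n$ now partition a set of indivisible items, and $t=\max_i|E_i|\geq1$. The valuations $v_i\sim F_i$ are independent and subadditive: $v_i(X\cup Y)\leq v_i(X)+v_i(Y)$ for all bundles $X,Y$. The designer knows a median $m_i$ of each $v_i(E_i)$. With the convention $H_0=0$, the \emph{Combinatorial Median} mechanism of \cite{BD14} is as follows.

\begin{enumerate}
\item Independent fair coins make each agent a buyer or a seller. Let $B$ be the set of buyers.
\item Seller $j$ \emph{accepts} if $v_j(E_j)\leq m_j$.
\item Run the penalized auction in which the buyers may purchase disjoint bundles of the accepting sellers' items. The penalty is $c(A)=\sum_jH_{t_j(A)}\,m_j$, where $t_j(A)\leq t$ is the number of buyers $i$ with $A_i\cap E_j\neq\emptyset$.
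\item For the selected $A$, each seller $j$ with $t_j(A)>0$ gives up all of $E_j$ and is paid $m_j$. Her unsold items are discarded. The other sellers keep their endowments and are paid nothing.
\end{enumerate}

\begin{theorem}\label{thm:comb}
This mechanism is truthful, individually rational and weakly budget balanced, and its approximation ratio is at most $4H_t+4\leq8H_t$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:vcg} gives truthfulness and individual rationality for the buyers. A seller influences the outcome only by accepting or declining. Declining gives her $v_j(E_j)$, and accepting gives her either $v_j(E_j)$ or $m_j$, so both properties hold for her too. By the lemma, buyer $i$ pays at least
\[
c(A)-c(A^{-i})=\sum_{j:\,A_i\cap E_j\neq\emptyset}\frac{m_j}{t_j(A)}.
\]
These bounds add up to $\sum_{j:\,t_j(A)>0}m_j$, which is what the sellers receive, so there is no deficit. This amount is at most $c(A)$, so (\ref{eq:basic}) holds.

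\vspace{0.1in}\noindent\textbf{Coloring the agents.} Let $F_j^1$ be $F_j$ conditioned on $v_j(E_j)\leq m_j$. This event has probability at least $\frac12$, so $F_j^2=2F_j-F_j^1$ is also a probability distribution. Draw a profile $w\sim F_1\times\dots\times F_n$, and let $(O_1,\ldots,O_n)$ be an optimal allocation for $w$. Give each agent a uniform color in $\{1,2,3,4\}$, independently of $w$ and of the other colors.
\begin{itemize}
\item An agent $j$ of color $a\in\{1,2\}$ is a seller, with a fresh valuation $v_j\sim F_j^a$.
\item An agent $i$ of color $3$ or $4$ is a buyer, with valuation $v_i=w_i$.
\end{itemize}
Independently for each agent $i$, the role is a fair coin, and $v_i$ has distribution $F_i$ given either role. The roles and valuations are thus distributed exactly as in the mechanism.

\vspace{0.1in}\noindent\textbf{One feasible allocation.} Let $M_a$ be the set of items owned by agents of color $a$. Every agent of color $1$ accepts, so the purchases $A^*_i=O_i\cap M_1$, for $i\in B$, are feasible. Their expected penalty is
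\[
\Ex[c(A^*)]\leq\frac{H_t}{4}\sum_jm_j\leq\frac{H_t}{2}\,W.
\]
Now fix $w$ and the color of one agent $i$. By monotonicity and subadditivity,
\[
w_i(O_i)\leq\sum_{a=1}^4w_i\big(E_i\cup(O_i\cap M_a)\big).
\]
The four terms depend only on the colors of the other agents, so by symmetry they have the same expectation. The first therefore has expectation at least $w_i(O_i)/4$. Since $i$ is a buyer with probability $\frac12$, independently of $w$,
\[
\Ex\Big[\sum_{i\in B}g_i(A_i^*)\Big]\geq\frac12\sum_{i=1}^n\Ex\Big[\frac{w_i(O_i)}4-w_i(E_i)\Big]=\frac{\OPT}8-\frac W2.
\]
As $G\geq\Phi(A^*)$, we get $\Ex[G]\geq\frac18\OPT-\frac12(H_t+1)W$. By $H_t\geq1$ and (\ref{eq:basic}),
\[
\OPT\leq8\,\Ex[G]+(4H_t+4)\,W\leq(4H_t+4)\,\ALG.\qedhere
\]
\end{proof}

\section{Arrow-Debreu Markets}\label{sec:ad}

There is now one divisible good. Agent $i$ owns $r_i\geq0$, where $\sum_ir_i=1$, and her valuation $v_i:[0,1]\to\mathbb{R}_+$ is concave and continuous.\footnote{Continuity is automatic except at $0$. It ensures that optimal quantities and VCG allocations exist, which \cite{BD14} also presupposes.} The designer knows only the shares.

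\begin{theorem}\label{thm:ad}
Suppose that every $r_i<1$. The mechanism below is truthful, individually rational and weakly budget balanced, and in every instance its approximation ratio is at most $1+4/(1-\sum_ir_i^2)$. If every $r_i\leq\frac13$, the ratio is at most $7$.
\end{theorem}

\subsection*{The Mechanism}
\begin{enumerate}
\item Let $p_j=2v_j(r_j)/r_j$, with $p_j=0$ if $r_j=0$. Choose one agent $k$, with probability $r_k$, and set $p=p_k$. Agent $k$ keeps her share and neither pays nor is paid.
\item Let $z_i$ be the smallest maximizer of $h_i(z)=v_i(z)-pz$ on $[0,1]$. An agent $i\neq k$ is a buyer with demand $d_i=z_i-r_i$ if $z_i>r_i$, and otherwise a seller with supply $s_i=r_i-z_i$. Let $D$ be the total demand and $S$ the total supply.
\item Run the penalized auction among the buyers, over quantities $x_i\geq0$ with $\sum_ix_i\leq S$ and with penalty $c(x)=p\sum_ix_i$. Select a maximizer in which every $x_i\leq d_i$.
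\item Collect the quantity $\sum_ix_i$ from the sellers in order of their indices, exhausting each supply before moving to the next. Pay them $p$ per unit.
\end{enumerate}

By concavity, $h_i$ is strictly increasing up to $z_i$ and non-increasing afterwards. The objective of the auction is
\[
\Phi(x)=\sum_{i\in B}\big(h_i(r_i+x_i)-h_i(r_i)\big).
\]
Replacing $x_i$ by $\min\{x_i,d_i\}$ does not decrease $\Phi$, so the maximizer required in Step 3 exists. It satisfies $\sum_ix_i=\min\{S,D\}$, since otherwise we could increase $\Phi$ by raising some $x_i<d_i$.

\begin{claim}
The mechanism is truthful, individually rational and weakly budget balanced.
\end{claim}
\begin{proof}
By Lemma \ref{lem:vcg} each buyer pays at least $p$ per unit, so there is no deficit. Agent $k$ cannot affect her outcome, and no other agent can affect $p$.

Consider first the reports that leave an agent's role unchanged. A buyer then cannot affect $S$, so Lemma \ref{lem:vcg} applies. A seller $j$ sells the smaller of her reported supply and the cap $(D-\sum_{\ell<j}s_\ell)^+$, where the sum is over sellers. She cannot affect this cap. Her utility from selling $y$ is $h_j(r_j-y)+pr_j$, which increases up to her true supply and is non-increasing afterwards. The truth therefore gives her a best quantity within the cap, and in particular it is no worse than selling nothing.

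If a report changes the role of agent $i$, then $r_i$ lies between her final holding $z$ and her true $z_i$. Her utility is at most $h_i(z)+pr_i\leq h_i(r_i)+pr_i=v_i(r_i)$, which the truth already guarantees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ad}]
It remains to bound the ratio. The sellers receive exactly $c(x)$, so (\ref{eq:basic}) holds.

If $r_j>0$ and $p_j\leq p$, then $h_j(r_j/2)\leq v_j(r_j)-p_jr_j/2=0=h_j(0)$, and so $z_j\leq r_j/2$. Hence $z_k\leq r_k$, and
\[
S\geq\sigma:=\frac12\sum_{j\neq k:\;p_j\leq p_k}r_j.
\]
Clearly $\sigma\leq\frac12$. Each pair of distinct agents satisfies $p_j\leq p_k$ in at least one of its two orders, so
\[
\Ex[\sigma]\geq\frac12\sum_{j<\ell}r_jr_\ell=\frac{1-\sum_ir_i^2}4=:\rho.
\]

Let $(o_1,\ldots,o_n)$ be an optimal allocation and let $u_i=\max\{o_i,r_i\}$. Since $\sum_{i=1}^n(u_i-r_i)\leq1$, the purchases $x_i^*=\sigma(u_i-r_i)$, for $i\in B$, are feasible. Therefore
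\[
G\geq\Phi(x^*)\geq\sigma\sum_{i\in B}\big(h_i(u_i)-h_i(r_i)\big)\geq\sigma\sum_{i=1}^n\big(h_i(u_i)-h_i(r_i)\big)\geq\sigma(\OPT-W-p).
\]
The second inequality is concavity. The third holds because every agent outside $B$, including $k$, has $z_i\leq r_i\leq u_i$. The fourth uses $v_i(u_i)\geq v_i(o_i)$ and $\sum_i(u_i-r_i)\leq1$.

Finally, $\Ex[\sigma p]\leq\frac12\sum_jr_jp_j=W$ and $\OPT\geq W$, so $\Ex[G]\geq\rho(\OPT-W)-W$. By (\ref{eq:basic}), $\ALG\geq\rho(\OPT-W)$. Together with $\ALG\geq W$ this gives $\OPT\leq(1+1/\rho)\ALG$. If every $r_i\leq\frac13$, then $\sum_ir_i^2\leq\frac13$ and $\rho\geq\frac16$.
\end{proof}

\end{document}
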